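\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hmargin=3cm,vmargin=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand\e{\varepsilon}
\newcommand\R{\mathbb R}
\newcommand\D{\mathbb D}
\newcommand\Sp{{\mathbb S^1}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Characterization of blow-up for a non-local Liouville equation]{A characterization of blow-up for a non-local Liouville-type equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study blow-up for the prescribed geodesic curvature equation
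$$(-\Delta)^\frac12u=he^u-1\quad\hbox{in }\Sp.$$
If $\max h>0$, we prove that $p$ is a blow-up point for some sequence of curvatures converging to $h$ if and only if $h'(p)=0$ and $\min\{h(p),(-\Delta)^\frac12h(p)\}=0$. No bound on the length and no non-degeneracy is assumed. We also show that either of the two generic hypotheses in the construction of Battaglia, Medina and Pistoia can be removed if the other is kept, and in both cases we find all the solutions that blow up at the given point.
\end{abstract}

\maketitle

\section{Introduction}

The Nirenberg problem asks which functions on the round sphere occur as the curvature of a conformal metric. In dimension one it becomes the non-local Liouville equation
\begin{equation}\label{eq}
(-\Delta)^\frac12u=he^u-1\quad\hbox{in }\Sp,\qquad(-\Delta)^\frac12u(z):=\frac1\pi\,\hbox{p.v.}\int_\Sp\frac{u(z)-u(w)}{|z-w|^2}\,dw.
\end{equation}
If $U$ is the harmonic extension of a solution to the unit disk $\D$, then $e^{2U}|dz|^2$ is a flat metric whose boundary has geodesic curvature $h$ and length $\int_\Sp e^u$. Da Lio, Martinazzi and Rivi\`ere \cite{dmr} developed the correspondence between solutions and holomorphic immersions of $\D$.

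Every solution satisfies $\int_\Sp he^u=2\pi$, so $\max h>0$ is necessary. Sufficient conditions go back to Chang and Liu \cite{cl}; see \cite{r,s} for recent results which include a Gaussian curvature. The main obstacle is the loss of compactness. We say that solutions of
\begin{equation}\label{eqn}
(-\Delta)^\frac12u_n=h_ne^{u_n}-1\quad\hbox{in }\Sp,
\end{equation}
defined for large $n$, \emph{blow up at $p$} if $u_n(z_n)\to+\infty$ for some $z_n\to p$. Denote by $H$ the harmonic extension of $h$. After the work in \cite{gl,dmr}, Jevnikar, L\'opez-Soriano, Medina and Ruiz \cite{jlmr} proved the following: if $h_n\to h$ in $C^2$ \emph{and the length is bounded}, then there is at most one blow-up point $p$, and it satisfies $h(p)>0$ and $\nabla H(p)=0$.

A partial converse is due to Battaglia, Medina and Pistoia \cite{bmp}. They take $p=1$, a function $h\in C^{2,\alpha}(\Sp)$ with
\begin{equation}\label{h1}
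h(1)>0,\qquad h'(1)=(-\Delta)^\frac12h(1)=0,
\end{equation}
and the curvatures $h+\e k$. Their hypotheses involve the numbers
\begin{align*}
\mathfrak D&:=\Big(h''(1)-\frac{2Q(h)}{\pi^2h(1)}\Big)h''(1)+\big((-\Delta)^\frac12h'(1)\big)^2,\\
\mathfrak T&:=h''(1)(-\Delta)^\frac12k(1)-k'(1)(-\Delta)^\frac12h'(1),
\end{align*}
where
$$Q(h):=\int_{\Sp\times\Sp}\log\frac1{|z-w|}\,\widehat h(z)\widehat h(w)\,dz\,dw,\qquad\widehat h(z):=\frac{h(z)-h(1)}{|z-1|^2}.$$
Under the non-degeneracy condition $\mathfrak D\ne0$ and the transversality condition $\mathfrak T\ne0$, they obtain, for all small $\e$ of one sign, a solution which blows up at $1$ as $\e\to0$. Related constructions are given in \cite{bmp0} for non-zero Gaussian curvature and in \cite{bcfp} for almost constant curvature on the line. To our knowledge, \cite{jlmr} and \cite{bmp} contain the best available necessary and sufficient conditions, respectively, for blow-up in \eqref{eqn}.

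Our aim is to close the gap between these results. We work in the space
$$X:=\big\{h:\ H\in C^1(\overline\D)\big\},\qquad\|h\|_X:=\|H\|_{C^1(\overline\D)},$$
which lies between $C^{1,\alpha}(\Sp)$ and $C^1(\Sp)$. Solutions are always understood to be bounded. The first result determines the possible blow-up points.

\begin{theorem}\label{A}
Let $h\in X$ with $\max h>0$, and let $p\in\Sp$. There exist $h_n\to h$ in $X$ and solutions of \eqref{eqn} blowing up at $p$ if and only if
\begin{equation}\label{comp}
h'(p)=0\qquad\hbox{and}\qquad\min\big\{h(p),\,(-\Delta)^\frac12h(p)\big\}=0.
\end{equation}
If $h$ is smooth, the $h_n$ can be chosen to converge in $C^\infty(\Sp)$. Moreover, for every sequence blowing up at $p$:
\begin{itemize}
\item[(i)] if $h(p)>0$, then $u_n$ is bounded above on compact subsets of $\Sp\setminus\{p\}$, and $\int_\Sp e^{u_n}\to2\pi/h(p)$;
\item[(ii)] if $h(p)=0$, then $\int_Ie^{u_n}\to+\infty$ for every open arc $I\ni p$.
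\end{itemize}
\end{theorem}

Thus the condition of \cite{jlmr} is always sufficient, and the length bound is automatic when $h(p)>0$. There is exactly one further kind of blow-up point, namely a critical zero of $h$ at which $(-\Delta)^\frac12h\ge0$. Several of these can blow up at the same time (Remark \ref{multi}).

The next two results concern prescribed perturbations. For $a\in\D$ put
$$f_a(z):=\frac{z+a}{1+\overline az}.$$
First we remove the non-degeneracy condition.

\begin{theorem}\label{B}
Let $h\in C^{2,\alpha}(\Sp)$ satisfy \eqref{h1}, and let $k\in C^{1,\alpha}(\Sp)$ satisfy $\mathfrak T\ne0$. There are $\delta_0>0$, functions $\e(\delta),\eta(\delta)$ of class $C^1(0,\delta_0)$ and of size $O(\delta)$, and solutions $u_\delta$ of \eqref{eq} with curvature $h+\e(\delta)k$, with the following properties.
\begin{itemize}
\item[(i)] As $\delta\to0$, $u_\delta$ blows up at $1$, $\e'(\delta)\to-\mathfrak D/\mathfrak T$, and
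$$\big\|u_\delta\circ f_a+\log|f_a'|+\log h(1)\big\|_{L^\infty(\Sp)}=O(\delta),\qquad a=(1-\delta)e^{i\eta(\delta)}.$$
\item[(ii)] If $\e_n\to0$ and $u_n$ are solutions with curvature $h+\e_nk$ blowing up at $1$, then there are $\delta_n\to0$ such that $(\e_n,u_n)=(\e(\delta_n),u_{\delta_n})$ for large $n$.
\end{itemize}
\end{theorem}

If also $\mathfrak D\ne0$, then $\e(\delta)$ is strictly monotone near $0$. Blow-up at $1$ then occurs exactly for the small $\e$ with $\e\,\mathfrak D\,\mathfrak T<0$, the solution is unique, and $\delta=-\e\,\mathfrak T/\mathfrak D+o(\e)$. This recovers \cite[Theorem 1.1]{bmp}, with the remainder in $L^\infty$ instead of $L^p$; for $k$ merely of class $C^1$ see Remark \ref{rough}. If $\mathfrak D=0$, other rates appear (Remark \ref{sqrt}).

Next we remove the transversality condition, and allow arbitrary perturbations.

\begin{theorem}\label{C}
Let $h\in C^{2,\alpha}(\Sp)$ satisfy \eqref{h1} and $\mathfrak D\ne0$. There is $r>0$ with the following property. Let $h_n\to h$ in $C^{2,\alpha}(\Sp)$, and let $H_n$ be the harmonic extension of $h_n$. Then \eqref{eqn} has a sequence of solutions blowing up at $1$ if and only if, for all large $n$,
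\begin{itemize}
\item[] either $\mathfrak D>0$ and $H_n$ has a critical point in $\D\cap B_r(1)$,
\item[] or $\mathfrak D<0$ and $H_n$ has no critical point in $\overline\D\cap B_r(1)$.
\end{itemize}
Any two such sequences coincide for large $n$.
\end{theorem}

By \eqref{eq} and $\int he^u=2\pi$, an upper bound for $u$ gives a bound in $L^\infty$. So Theorem \ref{A} is also a sharp compactness criterion: the solutions are uniformly bounded for all curvatures near $h$ in $X$ if and only if no point satisfies \eqref{comp}.

Two cases are not settled here. At the zeros of $h$ the perturbation is chosen and not prescribed. If $\mathfrak D=\mathfrak T=0$, we only reduce the problem for $h+\e k$ to one complex equation.

Bubbling at zeros of the curvature is known on surfaces of negative Euler characteristic \cite{bgs,dpr,ccs}. On $\mathbb S^2$, Anderson \cite{an} describes two analogous sources of non-compactness. On the disk with negative Gaussian curvature, the length is controlled in \cite{lrr} through a bound on the Morse index, which we do not need.

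Let us describe the method. We write $e^{-u}=|g|^2$ with $g$ holomorphic, so that $g^{-2}$ is the derivative of the immersion in \cite{dmr}. Then \eqref{eq} becomes a quadratic equation for $g$. A related holomorphic lift is used in \cite{dhp} to classify solutions with constant coefficients. The key tool is the pointwise identity
$$\big((-\Delta)^\frac12h-ih'-E\big)e^u=-2z^2g''/g,\qquad E\ge0,$$
where $E$ controls the distance of $g$ from affine functions. Its imaginary part is the classical relation between the Schwarzian derivative and the derivative of the curvature. Its real part yields the sign condition in \eqref{comp}; it is proved by a sum-of-squares computation similar to one in \cite{bkp}. As in \cite{cgy,bmp}, we then normalize by a M\"obius map and perform a Lyapunov--Schmidt reduction. In terms of $g$ the linearized operator has an explicit inverse, and we can control the derivatives of the reduced equation up to $\partial\D$.

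Section \ref{s2} contains the identity and the ansatz. In Section \ref{s3} we solve the projected problem, and in Section \ref{s4} we expand the projection. In Section \ref{s5} we analyze an arbitrary blowing-up sequence. The theorems are proved in Section \ref{s6}.

\section{Ansatz and error estimates}\label{s2}

We fix $\alpha\in(0,1)$ and set
$$\gamma:=\frac\alpha2,\qquad q:=\frac1{1-\gamma},\qquad\Lambda:=(-\Delta)^\frac12.$$
The operator $\Lambda$ multiplies $z^j$ by $|j|$, and $\psi-\fint\psi=\frac1\pi\int\log\frac1{|z-w|}\Lambda\psi(w)\,dw$ (Green's formula). Integrals are over $\Sp$ unless otherwise stated, $\fint$ is the average, and $\|\cdot\|_s$ is the norm of $L^s$ for the normalized measure. A prime denotes the complex derivative of a holomorphic function and the tangential derivative of a real one. For $a\in\D$ we write $\delta:=1-|a|$ and $P_a(z):=(1-|a|^2)/|z-a|^2$.

Let $\mathcal H^q$ be the Hardy space and $\Pi:L^q\to\mathcal H^q$ the Riesz projection, which is bounded. For real $h$ set $F_h:=\Pi h$. Then $H=2\re F_h-H(0)$ and $F_h'=\partial_zH$. If $h\in X$, then $2zF_h'=\Lambda h-ih'$ on $\Sp$. We use three classical facts \cite{du}:
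\begin{itemize}
\item $h\mapsto F_h$ is bounded from $C^{j,\alpha}(\Sp)$ to $C^{j,\alpha}(\overline\D)$;
\item for $0<\beta<1$ and $\psi$ holomorphic, the $C^{0,\beta}(\overline\D)$ seminorm of $\psi$ is comparable to $\sup(1-|z|)^{1-\beta}|\psi'(z)|$;
\item $|\sigma(z)|\le C(1-|z|)^{\gamma-1}\|\sigma\|_q$ for $\sigma\in\mathcal H^q$.
\end{itemize}

Let $u$ solve \eqref{eq} with $h\in X$. By bootstrap, $u\in W^{2,s}(\Sp)$ for all $s<\infty$. Let $g=\sum_{j\ge0}g_jz^j$ be a holomorphic function with $|g|^2=e^{-U}$. It is unique up to a unimodular constant, has no zeros in $\overline\D$, and has boundary values in $W^{2,s}$. Since $\Lambda u=-2\re(zg'/g)$, equation \eqref{eq} reads
\begin{equation}\label{Bg}
h=\mathcal B(g):=|g|^2-2\re(\overline g\,zg')=\sum_{j,l\ge0}(1-j-l)g_j\overline{g_l}\,z^{j-l}\quad\hbox{on }\Sp.
\end{equation}
Conversely, if $g'\in\mathcal H^q$, $g\ne0$ in $\overline\D$ and $\mathcal B(g)=h$, then $u=-2\log|g|$ solves \eqref{eq}.

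\begin{lemma}\label{id}
Let $u$ and $g$ be as above, and for $z\in\Sp$ set
$$T_N(z):=\sum_{j\ge N}g_jz^j,\qquad E_g(z):=4\sum_{N\ge2}(N-1)|T_N(z)|^2.$$
Then $E_g$ is continuous and
\begin{gather}
(\Lambda h-ih'-E_g)e^u=-2z^2g''/g\quad\hbox{a.e. on }\Sp,\label{schw}\\
\sum_{j\ge2}(2j-1)|g_j|^2\le2E_g(z)\quad\hbox{for every }z\in\Sp.\label{tail}
\end{gather}
\end{lemma}

\begin{proof}
Since $|T_N|\le CN^{-3/2}\|g\|_{W^{2,2}}$, the map $g\mapsto E_g$ is continuous from $W^{2,2}$ to $C^0$. Also $\mathcal B$ is continuous from $W^{2,2}$ to $W^{1,2}$. So for \eqref{schw} it suffices to prove
$$\Lambda\mathcal B(g)-i\mathcal B(g)'=E_g-2\overline gz^2g''$$
for polynomials $g$. The sequence $\kappa_j:=j(j-1)$, $j\ge0$, is non-decreasing, and $(j-l)(j+l-1)=\kappa_j-\kappa_l$. By \eqref{Bg}, the left-hand side equals
$$-\sum_{j,l}\big(|\kappa_j-\kappa_l|+\kappa_j-\kappa_l\big)g_j\overline{g_l}z^{j-l}=-2\overline gz^2g''+2\sum_{j,l}\kappa_{\min\{j,l\}}g_j\overline{g_l}z^{j-l}.$$
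As $\kappa_n=\sum_{N=2}^n2(N-1)$, the last term is $E_g$. For \eqref{tail}, sum the inequalities $|g_j|^2\le2|T_j|^2+2|T_{j+1}|^2$ with weights $2j-1$; the coefficient of $|T_N|^2$ is at most $8(N-1)$.
\end{proof}

For $a\in\D$, the function $v:=u\circ f_a+\log|f_a'|$ solves \eqref{eq} with curvature $h\circ f_a$. It corresponds to
\begin{equation}\label{G}
G(z):=\frac{1+\overline az}{\sqrt{1-|a|^2}}\,g(f_a(z))=\sum_{j\ge0}c_jz^j.
\end{equation}
We have
\begin{equation}\label{c01}
|c_0|^2=\mathfrak m(a):=\frac{|g(a)|^2}{1-|a|^2},\qquad c_1=\frac{\overline ag(a)+(1-|a|^2)g'(a)}{\sqrt{1-|a|^2}}.
\end{equation}
In particular $c_1=0$ when $a$ is a critical point of $\mathfrak m$.

\begin{lemma}\label{mob}
For every $a\in\D$,
\begin{gather}
\mathfrak m(a)=H(a)+\sum_{j\ge1}(2j-1)|c_j|^2,\label{m1}\\
\sum_{j\ge2}(2j-1)|c_j|^2\le2(1-|a|^2)\,\mathfrak m(a)\fint e^u\Lambda h.\label{m2}
\end{gather}
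\end{lemma}

\begin{proof}
Averaging $\mathcal B(G)=h\circ f_a$ gives \eqref{m1}. The function $z^2G''/G$ contains only frequencies $\ge2$, whereas $1/|f_a'|=|1+\overline az|^2/(1-|a|^2)$ contains only the frequencies $0,\pm1$ on $\Sp$. Hence \eqref{schw} for $G$, multiplied by $1/|f_a'|$, gives
$$\fint E_G\,e^{u\circ f_a}=\fint\Lambda(h\circ f_a)\,e^{u\circ f_a}=\fint e^u\Lambda h.$$
By Jensen's inequality, $\fint e^{u\circ f_a}\ge e^{U(a)}=\big((1-|a|^2)\mathfrak m(a)\big)^{-1}$. Now apply \eqref{tail} to $G$.
\end{proof}

We can now introduce the ansatz. Given $a\in\D$, $m>0$ and $\sigma\in\mathcal H^q$, let
\begin{equation}\label{ans}
\boxed{g(z):=t^{-\frac12}\big(1-\overline az+t(z-a)\omega(z)\big),\qquad t:=\frac{1-|a|^2}m,\qquad\omega(z):=\int_a^z\sigma.}
\end{equation}
In terms of \eqref{G} this means
\begin{equation}\label{ansG}
G(z)=\sqrt m\,\big(1+tz\,\omega(f_a(z))\big).
\end{equation}
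With $\psi:=(z-a)\omega$, expanding the quadratic expression \eqref{Bg} gives
$$\mathcal B(g)=m+2\re\big(\psi-(z-a)\psi'\big)+t\mathcal B(\psi).$$
Using $2\re(1-\overline az)=|z-a|^2+1-|a|^2$ on $\Sp$ to compute $\mathcal B(\psi)$, we obtain the exact formula
\begin{equation}\label{Bans}
\mathcal B(g)=m-2\re\big((z-a)^2\sigma\big)-t(z-a)^2\mathcal N_a(\sigma),
\end{equation}
where
$$\mathcal N_a(\sigma):=\frac{2|z-a|^2\re(\overline\omega z\sigma)+(1-|a|^2)|\omega|^2}{(z-a)^2}.$$
The linear term in \eqref{Bans} is inverted by Taylor's formula. For real $\varphi\in L^q$ put
\begin{equation}\label{R}
\mathcal R_a\varphi:=\frac{F_\varphi(z)-F_\varphi(a)-F_\varphi'(a)(z-a)}{(z-a)^2}=\Pi\Big(\frac\varphi{(z-a)^2}\Big).
\end{equation}
Then $\varphi=m+2\re\big(\mu(z-a)+(z-a)^2\rho\big)$ holds with $(m,\mu,\rho)\in\R\times\mathbb C\times\mathcal H^q$ if and only if
\begin{equation}\label{taylor}
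m=\fint P_a\varphi,\qquad\mu=F_\varphi'(a)=\fint\frac{z\varphi}{(z-a)^2},\qquad\rho=\mathcal R_a\varphi.
\end{equation}
In the next two lemmas we repeatedly use
\begin{equation}\label{pow}
\big\||z-a|^{-\beta}\big\|_q\le C\delta^{1-\gamma-\beta}\qquad\hbox{for }\beta>1-\gamma=\frac1q.
\end{equation}

\begin{lemma}\label{estR}
If $h\in C^1(\Sp)$, then $\|\mathcal R_ah\|_q\le C\delta^{-\gamma}\|h\|_{C^1}$. If $h\in C^{1,\alpha}(\Sp)$, then
$$\|\mathcal R_ah\|_q+\delta^{1-\gamma}\|\partial_a\mathcal R_ah\|_q+\delta^{1-\alpha}|F_h''(a)|\le C\|h\|_{C^{1,\alpha}},$$
and $\mathcal R_ah\to\mathcal R_1h$ in $L^q$ as $a\to1$, where $\mathcal R_1h$ is the first expression in \eqref{R} with $a=1$.
\end{lemma}

\begin{proof}
Let $\xi\in\Sp$ be a point nearest to $a$. Since $\mathcal R_a$ annihilates constants and $|h(z)-h(\xi)|\le C\|h\|_{C^1}|z-a|$, the first claim follows from \eqref{R} and \eqref{pow}.

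If $\|h\|_{C^{1,\alpha}}\le1$, then $|F_h''(a)|\le C\delta^{\alpha-1}$ and $|\mathcal R_ah|\le C|z-a|^{\alpha-1}$. As $(1-\alpha)q<1$, the functions $\mathcal R_ah$ are bounded in some $L^s$ with $s>q$. They converge pointwise as $a\to1$, hence in $L^q$. Finally,
$$|\partial_a\mathcal R_ah|=\frac{|2\mathcal R_ah-F_h''(a)|}{|z-a|}\le\frac{C\delta^{\alpha-1}}{|z-a|},$$
and \eqref{pow} bounds its norm by $C\delta^{\alpha-1-\gamma}=C\delta^{\gamma-1}$.
\end{proof}

\begin{lemma}\label{estN}
The map $(a,\sigma)\mapsto\mathcal N_a(\sigma)$ is smooth from $\D\times\mathcal H^q$ to $L^q$, and
\begin{gather*}
|\omega(z)|\le C|z-a|^\gamma\|\sigma\|_q,\qquad\|\mathcal N_a(\sigma)\|_q\le C\|\omega\|_\infty\|\sigma\|_q\le C\|\sigma\|_q^2,\\
\|D_\sigma\mathcal N_a(\sigma)\|\le C\|\sigma\|_q,\qquad\|D_a\mathcal N_a(\sigma)\|_q\le C\delta^{\gamma-1}\|\sigma\|_q^2.
\end{gather*}
\end{lemma}

\begin{proof}
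The bound on $\omega$ follows from the facts recalled above and $\omega(a)=0$. It gives
$$|\mathcal N_a(\sigma)|\le C\|\omega\|_\infty\big(|\sigma|+\delta|z-a|^{\gamma-2}\|\sigma\|_q\big),$$
and $\delta\||z-a|^{\gamma-2}\|_q\le C$. Since $\mathcal N_a$ is quadratic over $\R$, the bound on $D_\sigma\mathcal N_a$ follows by polarization. The function $\omega$ depends holomorphically on $a$, with $\partial_a\omega=-\sigma(a)=O(\delta^{\gamma-1}\|\sigma\|_q)$. This gives smoothness, and
$$|D_a\mathcal N_a(\sigma)|\le C\Big(\frac{|\omega||\sigma|}{|z-a|}+|\sigma(a)||\sigma|+\frac{|\omega|^2}{|z-a|^2}+\frac{\delta|\omega||\sigma(a)|}{|z-a|^2}\Big).$$
By $|z-a|\ge\delta$ and \eqref{pow}, each of the four terms has $L^q$ norm $O(\delta^{\gamma-1}\|\sigma\|_q^2)$.
\end{proof}

\section{The projected problem}\label{s3}

Given $h$ and $a$, we look for $g$ of the form \eqref{ans} and for $\mu\in\mathbb C$ such that
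\begin{equation}\label{proj}
\mathcal B(g)=h-2\re\big(\mu(z-a)\big)\quad\hbox{on }\Sp.
\end{equation}
Apply \eqref{taylor} to the real function $h+t(z-a)^2\mathcal N_a(\sigma)$. By \eqref{Bans}, problem \eqref{proj} is equivalent to the system
\begin{equation}\label{fix}
\sigma=-\mathcal R_ah-t\,\Pi\mathcal N_a(\sigma),\qquad m=H(a)+t(1-|a|^2)\fint\frac{z-a}{\overline z-\overline a}\,\mathcal N_a(\sigma),
\end{equation}
together with
\begin{equation}\label{mu}
\mu=F_h'(a)+(1-|a|^2)\Theta,\qquad\Theta:=\frac1m\fint z\,\mathcal N_a(\sigma).
\end{equation}

\begin{proposition}\label{contr}
For every $R\ge1$ there is $\delta_R>0$ with the following property. Let $h\in C^1(\Sp)$ and $a\in\D$ satisfy $\delta<\delta_R$, $\|\mathcal R_ah\|_q\le R$ and $H(a)\ge1/R$. Then \eqref{fix} has exactly one solution in the set
\begin{equation}\label{ball}
\|\sigma\|_q\le2R,\qquad|m-H(a)|\le\frac1{2R}.
\end{equation}
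It depends continuously on $(h,a)$ and satisfies $\|\sigma+\mathcal R_ah\|_q+|m-H(a)|\le C_R\delta$. Moreover, $u_{h,a}:=-2\log|g|$ solves \eqref{eq} with curvature $h-2\re(\mu(z-a))$, and
\begin{equation}\label{prof}
\big\|u_{h,a}\circ f_a+\log|f_a'|+\log H(a)\big\|_\infty\le C_R\delta.
\end{equation}
\end{proposition}

\begin{proof}
On the set \eqref{ball} we have $m\ge1/(2R)$, so $t$ and $\partial_mt$ are $O(\delta)$. By Lemma \ref{estN}, the right-hand side of \eqref{fix} differs from $(-\mathcal R_ah,H(a))$ by $O(\delta)$, and its derivative in $(\sigma,m)$ is $O(\delta)$. For small $\delta$ it is therefore a contraction of \eqref{ball} into itself. Since $t\|\omega\|_\infty=O(\delta)$, formula \eqref{ansG} shows that $g$ has no zeros in $\overline\D$ and gives \eqref{prof}.
\end{proof}

We denote by $\mu(h,a)$ and $\Theta(h,a)$ the resulting values in \eqref{mu}. Evaluating \eqref{prof} at the fixed point $a/|a|$ of $f_a$, we get
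\begin{equation}\label{height}
u_{h,a}\Big(\frac a{|a|}\Big)=\log\frac2{\delta H(a)}+O(\delta).
\end{equation}

\section{Estimates on the projections}\label{s4}

In this section $h\in C^{1,\alpha}(\Sp)$ satisfies \eqref{h1}, so that $F_h'(1)=0$. By Lemma \ref{estR}, we can fix $R$ so that Proposition \ref{contr} applies to all $(\widetilde h,a)\in C^{1,\alpha}(\Sp)\times\D$ close enough to $(h,1)$.

\begin{proposition}\label{der}
For such $(\widetilde h,a)$, the function $\Theta$ is of class $C^1$ and
$$|\Theta|+\|D_{\widetilde h}\Theta\|+\delta^{1-\gamma}|D_a\Theta|\le C.$$
\end{proposition}

\begin{proof}
Write \eqref{fix} as $(\sigma,m)=\Psi(\sigma,m;\widetilde h,a)$. The map $\Psi$ is $C^1$, with $D_{(\sigma,m)}\Psi=O(\delta)$ and $D_{\widetilde h}\Psi=O(1)$. The $a$-derivatives of $t$ and $\widetilde H(a)$ are bounded, and that of $(z-a)/(\overline z-\overline a)$ is $O(1/\delta)$. So Lemmas \ref{estR} and \ref{estN} give $D_a\Psi=O(\delta^{\gamma-1})$. By the implicit function theorem, $(\sigma,m)$ is $C^1$, with
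$$D_{\widetilde h}(\sigma,m)=O(1),\qquad D_a(\sigma,m)=O(\delta^{\gamma-1}).$$
Differentiate $\Theta$ in \eqref{mu} and use Lemma \ref{estN} once more.
\end{proof}

\begin{proposition}\label{lim}
Let $(\widetilde h,a)\in C^1(\Sp)\times\D$ vary so that $a\to1$, $\widetilde H(a)\to h(1)$ and $\mathcal R_a\widetilde h\to\mathcal R_1h$ in $L^q$. Then
$$\Theta(\widetilde h,a)\to-\frac{Q(h)}{2\pi^2h(1)}.$$
In particular this holds if $(\widetilde h,a)\to(h,1)$ in $C^{1,\alpha}(\Sp)\times\overline\D$.
\end{proposition}

\begin{proof}
By Proposition \ref{contr}, $m\to h(1)$ and $\sigma\to\sigma_0:=-\mathcal R_1h$ in $L^q$. Hence $\omega\to\omega_0:=\int_1^z\sigma_0$ uniformly. We have
$$z\mathcal N_a(\sigma)=2\,\frac{1-\overline az}{z-a}\re(\overline\omega z\sigma)+O\big(\delta|z-a|^{2\gamma-2}\big).$$
The last term is $O(\delta^{2\gamma})$ in $L^1$. The factor $(1-\overline az)/(z-a)$ has modulus one and tends to $-1$ almost everywhere. Therefore
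$$\fint z\mathcal N_a(\sigma)\to-2\fint\re(\overline{\omega_0}\,z\omega_0')=-\fint\psi\Lambda\psi,\qquad\psi:=2\re\omega_0.$$
Since $F_h'(1)=0$ and $(z-1)^2=-z|z-1|^2$ on $\Sp$,
$$h-h(1)=-2\re\big((z-1)^2\sigma_0\big)=|z-1|^2\Lambda\psi.$$
Thus $\widehat h=\Lambda\psi$, and Green's formula gives $Q(h)=\pi\int\psi\Lambda\psi=2\pi^2\fint\psi\Lambda\psi$. The last assertion follows from Lemma \ref{estR}.
\end{proof}

Assume now that $h\in C^{2,\alpha}(\Sp)$, write $a=(1-\delta)e^{i\eta}$, and set
$$\mathfrak b:=\Lambda h'(1)-ih''(1),\qquad\mathfrak a:=i\mathfrak b-\frac{2Q(h)}{\pi^2h(1)},\qquad\mathfrak c:=\Lambda k(1)-ik'(1).$$
Then
\begin{equation}\label{DT}
\im(\overline{\mathfrak b}\mathfrak a)=\mathfrak D,\qquad\im(\overline{\mathfrak b}\mathfrak c)=\mathfrak T.
\end{equation}

\begin{corollary}\label{main}
At $(\delta,\eta)=(0,0)$ we have $\partial_\delta\big(2F_h'(a)\big)=i\mathfrak b$ and $\partial_\eta\big(2F_h'(a)\big)=\mathfrak b$. Moreover,
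$$2\mu(\widetilde h,a)=2F_{\widetilde h}'(a)+Y(\widetilde h,\delta,\eta),$$
where, as $(\widetilde h,\delta,\eta)\to(h,0,0)$ in $C^{1,\alpha}(\Sp)\times\R^2$ with $\delta>0$,
$$\frac Y\delta\to\mathfrak a-i\mathfrak b,\qquad\partial_\delta Y\to\mathfrak a-i\mathfrak b,\qquad\partial_\eta Y\to0,\qquad D_{\widetilde h}Y\to0.$$
\end{corollary}

\begin{proof}
The $\eta$-derivative comes from differentiating $2zF_h'=\Lambda h-ih'$ at $z=1$. The $\delta$-derivative then follows from the Cauchy--Riemann equations. For the rest, apply Propositions \ref{der} and \ref{lim} to $Y=2\delta(2-\delta)\Theta$.
\end{proof}

\section{Estimates on blowing-up solutions}\label{s5}

Throughout this section $h_n\to h$ in $X$, $\max h>0$, and $u_n$ solves \eqref{eqn}. Let $g_n$ be the associated holomorphic function, normalized by $\lambda_n:=g_n(0)>0$, and put $E_n:=E_{g_n}$. Then $\overline u_n:=\fint u_n=-2\log\lambda_n$.

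\begin{lemma}\label{weak}
We have $\overline u_n\le C$. For every real $\varphi\in C^\infty(\Sp)$,
$$\Big|\int\varphi h_ne^{u_n}\Big|\le C\|\varphi\|_{C^2},\qquad\Big|\int\varphi h_n'e^{u_n}\Big|+\Big|\int\varphi(\Lambda h_n-E_n)e^{u_n}\Big|\le C\|\varphi\|_{C^5}.$$
\end{lemma}

\begin{proof}
By \eqref{m1} with $a=0$, $\|g_n\|_2^2\le2\lambda_n^2+C$. Suppose that $\lambda_n\to0$ along a subsequence. The $g_n$ form a normal family of zero-free functions, so $g_n\to0$ locally uniformly in $\D$ by Hurwitz's theorem. But \eqref{m1} gives $|g_n(a)|^2\ge(1-|a|^2)H_n(a)$, and $H(a)>0$ for some $a\in\D$. This contradiction shows that $\lambda_n\ge c>0$.

Let $w_n:=u_n-\overline u_n$. Then $w_n^-\le e^{-w_n}=|g_n|^2/\lambda_n^2$ is bounded in $L^1$. Since $w_n$ has zero average, $\|w_n\|_1\le C$. The first estimate now follows from $\int\varphi h_ne^{u_n}=\int\varphi+\int w_n\Lambda\varphi$.

The function $L_n:=\log(g_n/\lambda_n)$ satisfies $-2\re L_n=w_n$, so its Taylor coefficients are uniformly bounded. Hence the $j$-th coefficient of
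$$z^2g_n''/g_n=z^2L_n''+(zL_n')^2$$
is $O(j^3)$, uniformly in $n$. Testing \eqref{schw} with $\varphi$ gives the second estimate.
\end{proof}

The next lemma is the argument of Brezis and Merle \cite{bm}, arranged so that no bound on the total length is needed.

\begin{lemma}\label{BM}
Let $\Lambda v_n=\kappa_ne^{v_n}-1$, where $\|\kappa_n\|_\infty\le C$, $\overline v_n\le C$, and $|\int\varphi\kappa_ne^{v_n}|\le C\|\varphi\|_{C^2}$ for all smooth $\varphi$. Let $J\Subset I$ be open arcs, and let $\chi\in C_c^\infty(I)$ satisfy $0\le\chi\le1$ and $\chi=1$ near $\overline J$. Then, uniformly for $z\in J$,
\begin{equation}\label{green}
v_n(z)=\overline v_n+\frac1\pi\int\log\frac2{|z-w|}\,\chi\kappa_ne^{v_n}\,dw+O(1).
\end{equation}
If $\limsup\int_I\kappa_n^+e^{v_n}<\pi$, then $v_n$ is bounded above on $J$.
\end{lemma}

\begin{proof}
For $z\in J$, the function $\log\frac1{|z-\cdot|}-\chi\log\frac2{|z-\cdot|}$ is uniformly bounded in $C^2$. So \eqref{green} follows from Green's formula.

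Suppose that $\int_I\kappa_n^+e^{v_n}\le\beta<\pi$. The kernel in \eqref{green} is non-negative, so Jensen's inequality shows that $e^{v_n}$ is bounded in $L^s(J)$ for $1<s<\pi/\beta$. As $J$ is arbitrary, $e^{v_n}$ is bounded in $L^s_{\rm loc}(I)$. Now \eqref{green} and H\"older's inequality give the upper bound.
\end{proof}

\begin{proposition}\label{alt}
Suppose that $u_n$ blows up at $p$. Then $h(p)\ge0$, and:
\begin{itemize}
\item[(i)] if $h(p)>0$, then $\lambda_n\to\infty$, $g_n/\lambda_n\to1-\overline pz$ in $L^2$, $u_n$ is bounded above on compact subsets of $\Sp\setminus\{p\}$, and $\int e^{u_n}\to2\pi/h(p)$;
\item[(ii)] if $h(p)=0$, then $h'(p)=0$, $\Lambda h(p)\ge0$, and $\int_Ie^{u_n}\to\infty$ for every open arc $I\ni p$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemmas \ref{weak} and \ref{BM},
\begin{equation}\label{mass}
\liminf_{n\to\infty}\int_Ih_n^+e^{u_n}\ge\pi\quad\hbox{for every open arc }I\ni p.
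\end{equation}
Hence $h(p)\ge0$. If $h(p)=0$, then applying \eqref{mass} to smaller and smaller arcs gives $\int_Ie^{u_n}\to\infty$ for every $I\ni p$.

On the other hand, suppose that $h(p)\ne0$, or $h'(p)\ne0$, or $\Lambda h(p)<0$. Apply Lemma \ref{weak} to a non-negative bump function supported near $p$, using $E_n\ge0$ in the third case. We get $\int_Ie^{u_n}\le C$ on some open arc $I\ni p$. This proves (ii).

From now on $h(p)>0$. We fix an open arc $I_0\ni p$ on which $\int_{I_0}e^{u_n}\le C$ and $h_n>0$ for large $n$.

\emph{Step 1: $\lambda_n\to\infty$.} Otherwise $\overline u_n\ge-C$ along a subsequence. Use \eqref{green} with $p\in J\Subset I_0$. By \eqref{mass},
$$\liminf u_n(z)\ge\log\frac1{|z-p|}-C\qquad\hbox{for }z\in J\setminus\{p\}.$$
By Fatou's lemma, this contradicts $\int_{I_0}e^{u_n}\le C$.

\emph{Step 2: if a subsequence blows up at any point $p'$, then $g_n/\lambda_n\to1-\overline{p'}z$ in $L^2$ along it.} Let $I\ni p'$ be an open arc, and let $\varphi\in C_c^\infty(I)$ be non-negative and equal to $1$ near $p'$. By \eqref{mass} at $p'$, we have $\int\varphi e^{u_n}\ge c>0$ for large $n$. By Lemma \ref{weak} and $|g_n|^2e^{u_n}=1$,
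$$\int\varphi\big(E_n+|g_n|^2\big)e^{u_n}\le\|\Lambda h_n\|_\infty\int\varphi e^{u_n}+C_I\le C_I'\int\varphi e^{u_n}.$$
So there is $y_n\in I$ with $E_n(y_n)+|g_n(y_n)|^2\le C_I'$.

For any $g$ as in Lemma \ref{id} and any $y\in\Sp$, we have $\frac{g(z)-g(y)}{z-y}=\sum_{N\ge1}\overline y^NT_N(y)z^{N-1}$ and $T_1(y)=g(y)-g(0)$. That is,
$$g(z)=g(0)(1-\overline yz)+g(y)\overline yz+(z-y)\sum_{N\ge2}\overline y^NT_N(y)z^{N-1}.$$
The last sum has $L^2$ norm at most $\frac12E_g(y)^{1/2}$. Hence $\|g_n-\lambda_n(1-\overline{y_n}z)\|_2\le C_I''$. Since $\lambda_n\to\infty$ and $I$ is arbitrary, the claim follows.

\emph{Step 3: conclusion.} By Step 2, $g_n/\lambda_n\to1-\overline pz$, and no subsequence blows up at a point $p'\ne p$. Thus $u_n$ is bounded above away from $p$, and $\int e^{u_n}\le C$. Moreover $e^{u_n}=|g_n|^{-2}\to0$ in measure, so $e^{u_n}\to0$ in $L^1_{\rm loc}(\Sp\setminus\{p\})$. Therefore $2\pi=\int h_ne^{u_n}=h(p)\int e^{u_n}+o(1)$.
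\end{proof}

\begin{proposition}\label{exh}
Suppose that $u_n$ blows up at $p$ and $h(p)>0$. Then, for large $n$ and up to a unimodular constant, $g_n$ has the form \eqref{ans} with parameters $(a_n,m_n,\sigma_n)$ such that
$$a_n\to p,\qquad m_n\to h(p),\qquad\|\sigma_n\|_q\le2\|\mathcal R_{a_n}h_n\|_q.$$
Moreover $\nabla H(p)=0$.
\end{proposition}

\begin{proof}
Let $\mathfrak m_n$ be the function in \eqref{c01} associated with $g_n$. It tends to $+\infty$ at $\partial\D$, so it has a minimum point $a_n$. Put $m_n:=\mathfrak m_n(a_n)$ and $\delta_n:=1-|a_n|$. Let $G_n=\sum c_{n,j}z^j$ be given by \eqref{G} with $a=a_n$, multiplied by a unimodular constant so that $c_{n,0}=\sqrt{m_n}$. Then $c_{n,1}=0$.

Suppose that a subsequence of $a_n$ converges to some $a\in\D$. Divide the equation $c_{n,1}=0$ by $\lambda_n$ and use Proposition \ref{alt}(i). In the limit,
$$0=\overline a(1-\overline pa)-(1-|a|^2)\overline p=\overline a-\overline p,$$
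which is impossible. So $\delta_n\to0$. Since the length is bounded, Lemma \ref{mob} gives
\begin{equation}\label{small}
0\le m_n-H_n(a_n)=\sum_{j\ge2}(2j-1)|c_{n,j}|^2\le C\delta_nm_n.
\end{equation}
Hence $m_n\le C$, and
$$\fint P_{a_n}e^{u_n}\ge e^{U_n(a_n)}=\frac1{(1-|a_n|^2)m_n}\to\infty.$$
As $e^{u_n}$ is bounded in $L^1$, and uniformly bounded away from $p$, this forces $a_n\to p$. By \eqref{small}, $m_n\to h(p)$ and $G_n\to\sqrt{h(p)}$ in $L^2$.

We claim that this convergence is uniform. The function $v_n:=-2\log|G_n|$ solves \eqref{eq} with curvature $h_n\circ f_{a_n}$, and $\overline v_n=-\log m_n$ is bounded. We know that $e^{v_n}\to1/h(p)$ in measure and that $\int e^{v_n}=\int e^{u_n}\to2\pi/h(p)$. By Scheff\'e's lemma, $e^{v_n}\to1/h(p)$ in $L^1$. So Lemma \ref{BM} applies on every sufficiently short arc, and $v_n\le C$. Then $\Lambda v_n$ is bounded, so $v_n$ and $G_n$ are bounded in $W^{1,2}$. The claim follows.

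Define $t_n:=(1-|a_n|^2)/m_n$, define $\omega_n$ by \eqref{ansG}, and put $\sigma_n:=\omega_n'\in\mathcal H^q$. Since $c_{n,1}=0$ we have $\omega_n(a_n)=0$, so $g_n$ has the form \eqref{ans} up to a unimodular constant. By the claim, $t_n\|\omega_n\|_\infty\to0$. As $\mathcal B(g_n)=h_n$, equations \eqref{fix} and \eqref{mu} hold with $\mu=0$. Lemma \ref{estN} gives
$$\|\sigma_n\|_q\le\|\mathcal R_{a_n}h_n\|_q+Ct_n\|\omega_n\|_\infty\|\sigma_n\|_q,$$
and so $\|\sigma_n\|_q\le2\|\mathcal R_{a_n}h_n\|_q$ for large $n$. By \eqref{mu} and Lemmas \ref{estR} and \ref{estN},
$$|F_{h_n}'(a_n)|\le C\delta_n\|\sigma_n\|_q^2\le C\delta_n^{1-2\gamma}\to0.$$
Since $F_{h_n}'\to F_h'$ uniformly on $\overline\D$, we conclude that $F_h'(p)=0$.
\end{proof}

\section{The finite dimensional reduction: proof of Theorems \ref{A}--\ref{C}}\label{s6}

\begin{proof}[Proof of Theorem \ref{A}]
The necessity of \eqref{comp} and statements (i), (ii) are contained in Propositions \ref{alt} and \ref{exh}. For sufficiency we rotate so that $p=1$, and first take $h$ smooth.

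\emph{Case 1: $h(1)>0$.} Then \eqref{h1} holds. Choose any $a_n\to1$ in $\D$. By \eqref{mu} and Proposition \ref{der}, $\mu_n:=\mu(h,a_n)\to0$. The functions $u_{h,a_n}$ solve \eqref{eqn} with $h_n=h-2\re(\mu_n(z-a_n))$, and $h_n\to h$ in $C^\infty$. They blow up at $1$ by \eqref{height}.

\emph{Case 2: $h(1)=0<\Lambda h(1)$.} Now $\widehat h=h/|z-1|^2$ is smooth and positive somewhere, and $\int\widehat h=-\pi\Lambda h(1)<0$. We solve $\Lambda v=\widehat he^v$ by the method of Kazdan and Warner \cite{kw}. Minimize $\int v\Lambda v$ among the $v\in H^{1/2}(\Sp)$ with $\int\widehat he^v=0$. This set is non-empty because $\widehat h$ changes sign, and both the functional and the set are invariant under the addition of constants. By Trudinger's inequality, $v\mapsto e^v$ is compact from $H^{1/2}$ to $L^1$, so a minimizer exists. It solves $\Lambda v=\kappa\widehat he^v$ for some $\kappa\in\R$, and is smooth by bootstrap. It is not constant, because $\int\widehat h\ne0$. Hence
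$$\kappa\int\widehat h=\int e^{-v}\Lambda v=\frac1{2\pi}\iint\frac{(e^{-v(z)}-e^{-v(w)})(v(z)-v(w))}{|z-w|^2}\,dz\,dw<0.$$
So $\kappa>0$, and after adding $\log\kappa$ to $v$ we have $\Lambda v=\widehat he^v$.

For $0<a<1$ we have $\Lambda(-\log|z-a|^2)=P_a-1$. Therefore $v-\log|z-a|^2$ solves \eqref{eq} with curvature
$$|z-a|^2\widehat h+(1-a^2)e^{-v}.$$
As $a\to1$, these curvatures converge to $h$ in $C^\infty$, and the solutions blow up at $1$.

\emph{Case 3: $h(1)=\Lambda h(1)=0$.} Apply Case 1 to $h+1/j$ and take a diagonal sequence.

Finally let $h\in X$ satisfy \eqref{comp}. Its Fej\'er means converge to $h$ in $X$. Adding to them small combinations of $1,\cos\theta,\sin\theta$, we obtain smooth $h^j\to h$ in $X$ for which $h^j$, $(h^j)'$ and $\Lambda h^j$ agree at $1$ with $h$, $h'$ and $\Lambda h$. For large $j$ we have $\max h^j>0$, so one of the three cases applies to $h^j$. A diagonal sequence completes the proof.
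\end{proof}

The other two proofs rest on the following equivalence. Let $h$ satisfy \eqref{h1}, and let $h_n\to h$ in $C^{1,\alpha}(\Sp)$. Then
\begin{equation}\label{red}
\begin{gathered}
u_n\hbox{ solves \eqref{eqn} and blows up at }1\\
\Longleftrightarrow\quad u_n=u_{h_n,a_n}\hbox{ for large }n,\hbox{ with }a_n\to1\hbox{ and }\mu(h_n,a_n)=0.
\end{gathered}
\end{equation}
Indeed, by Proposition \ref{exh} the parameters $(\sigma_n,m_n)$ of a blowing-up sequence eventually lie in the set \eqref{ball}, where the solution of \eqref{fix} is unique. The converse follows from Proposition \ref{contr} and \eqref{height}.

\begin{proof}[Proof of Theorem \ref{B}]
With $a=(1-\delta)e^{i\eta}$, let
$$M(\delta,\eta,\e):=2\mu(h+\e k,a)=2F_h'(a)+2\e F_k'(a)+Y(h+\e k,\delta,\eta).$$
Since $2F_k'(1)=\mathfrak c$, Corollary \ref{main} gives
\begin{equation}\label{exp}
M=\mathfrak a\delta+\mathfrak b\eta+\mathfrak c\e+o(\delta+|\eta|+|\e|).
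\end{equation}
By \eqref{DT} and $\mathfrak T\ne0$, the map $L(\eta,\e):=\mathfrak b\eta+\mathfrak c\e$ is an isomorphism from $\R^2$ to $\mathbb C$. Put $\ell:=|L^{-1}\mathfrak a|+1$. By \eqref{exp}, all zeros of $M$ near the origin lie in the cone $|(\eta,\e)|\le\ell\delta$.

In this cone $|\e F_k''(a)|\le C\delta^\alpha$ by Lemma \ref{estR}. So Corollary \ref{main} gives
$$(\partial_\delta M,\partial_\eta M,\partial_\e M)\to(\mathfrak a,\mathfrak b,\mathfrak c)\quad\hbox{as }\delta\to0\hbox{ in the cone}.$$
Together with \eqref{exp}, this shows that for each small $\delta$ the map
$$(\eta,\e)\mapsto(\eta,\e)-L^{-1}M(\delta,\eta,\e)$$
is a contraction of the closed disk of radius $\ell\delta$ into itself. Its fixed point $(\eta(\delta),\e(\delta))$ is of class $C^1$ by the implicit function theorem, and $\mathfrak a+\mathfrak b\eta'(\delta)+\mathfrak c\e'(\delta)\to0$. Multiplying by $\overline{\mathfrak b}$ and taking imaginary parts, we find $\e'(\delta)\to-\mathfrak D/\mathfrak T$.

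Set $u_\delta:=u_{h+\e(\delta)k,a}$. The harmonic extension of $h+\e(\delta)k$ equals $h(1)+O(\delta)$ at $a$, so (i) follows from \eqref{prof} and \eqref{height}. We have found all the zeros of $M$ near the origin, so (ii) follows from \eqref{red}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By \eqref{DT}, $\mathfrak b\ne0$. So we can choose $r$ such that $1$ is the only zero of $F_h'$ in $\overline{\D\cap B_r(1)}$. Any zeros of $F_{h_n}'$ in this set then tend to $1$. We compare the two functions of $(\delta,\eta)$
$$\Gamma_n:=\frac2{\mathfrak b}\,\mu(h_n,a),\qquad\Gamma_n^0:=\frac2{\mathfrak b}\,F_{h_n}'(a).$$
By \eqref{mu} and Proposition \ref{der}, $\Gamma_n$ extends continuously to $\delta=0$, where it coincides with $\Gamma_n^0$. Also $\Gamma_n(0,0)\to0$. By Corollary \ref{main}, as $n\to\infty$ and $(\delta,\eta)\to0$,
$$(\partial_\delta\Gamma_n,\partial_\eta\Gamma_n)\to(\mathfrak a/\mathfrak b,1),\qquad(\partial_\delta\Gamma_n^0,\partial_\eta\Gamma_n^0)\to(i,1).$$

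Let $\ell:=|\mathfrak a/\mathfrak b|+1$ and $S:=[0,\rho]\times[-\ell\rho,\ell\rho]$, with $\rho$ small and fixed. For large $n$, the real part of each function is strictly increasing in $\eta$ on $S$, and has opposite signs on the sides $\eta=\pm\ell\rho$. Its zero set in $S$ is therefore a continuous graph over $\delta\in[0,\rho]$, of class $C^1$ for $\delta>0$ and with slope at most $\ell$ in absolute value. The two graphs start at the same point, which tends to $(0,0)$.

Let $\phi_n(\delta)$ and $\phi_n^0(\delta)$ be the imaginary parts of $\Gamma_n$ and $\Gamma_n^0$ along the respective graphs. Then
$$\phi_n(0)=\phi_n^0(0)=:\beta_n\to0.$$
If $\rho$ is small enough and $n$ is large, $\phi_n'$ is uniformly close to $\im(\mathfrak a/\mathfrak b)=\mathfrak D/|\mathfrak b|^2\ne0$, and $(\phi_n^0)'$ is uniformly close to $1$. Consequently, for large $n$:
\begin{itemize}
\item $\Gamma_n$ has a zero in $S$ with $\delta>0$ if and only if $\beta_n\mathfrak D<0$;
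\item $\Gamma_n^0$ has a zero in $S$ with $\delta>0$ if and only if $\beta_n<0$, and has no zero in $S$ if and only if $\beta_n>0$.
\end{itemize}
Each of these zeros is unique and tends to $(0,0)$. The zeros of $\Gamma_n^0$ are the critical points of $H_n$, so the condition in the theorem is equivalent to $\beta_n\mathfrak D<0$. We conclude by \eqref{red}.
\end{proof}

\begin{remark}\label{rough}
In \cite{bmp} the function $k$ is only assumed to be $C^1$, the existence of the principal value $\Lambda k(1)$ being implicit. Existence in that generality also follows from the above. Let $\mathfrak D\,\mathfrak T\ne0$, and let $(d_0,s_0)$ solve $\mathfrak ad+\mathfrak bs+\mathfrak c=0$, so that $d_0=-\mathfrak T/\mathfrak D$. For $\e d_0>0$ put $(\delta,\eta)=\e(d,s)$, with $(d,s)$ in a small closed disk around $(d_0,s_0)$.

By Lemma \ref{estR}, $\|\mathcal R_a(\e k)\|_q=O(|\e|^{1-\gamma})$, so Propositions \ref{contr} and \ref{lim} apply to $h+\e k$. Since $k'$ is continuous and its conjugate function exists at $1$, we have $2F_k'(a)\to\mathfrak c$ radially \cite[Chapter III, \S7]{zy}. The limit is also non-tangential, because $(1-|a|)F_k''(a)\to0$. Hence $2\mu/\e\to\mathfrak ad+\mathfrak bs+\mathfrak c$ uniformly. The Brouwer degree yields a zero of $\mu$, and \eqref{prof} holds for the corresponding solution.
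\end{remark}

\begin{remark}\label{sqrt}
For $h=\cos\theta-\frac12\cos2\theta$ and $k=\cos\theta$ we have $\widehat h=\frac12\cos\theta$, $Q(h)=\pi^2/4$, $\mathfrak D=0$ and $\mathfrak T=1$. So Theorem \ref{B} applies, while \cite[Theorem 1.1]{bmp} does not. Here the branch is explicit. For small $\e<0$, the polynomial
$$g=\sqrt s\Big(1-(1+\e)z+\frac{z^2}{4s}\Big),\qquad s:=\frac{\sqrt3}{4\sqrt{1-(1+\e)^2}},$$
satisfies $\mathcal B(g)=h+\e k$ by \eqref{Bg}. Its zeros lie in $(1,2)$ and $(2,\infty)$. The value $e^{u(1)}=|g(1)|^{-2}$ is of order $|\e|^{-1/2}$, whereas the order is $|\e|^{-1}$ when $\mathfrak D\ne0$.
\end{remark}

\begin{remark}\label{multi}
Let $p_1,\dots,p_N\in\Sp$ be distinct, and let $v$ be smooth with $\max\Lambda v>N-1$. For $0<r<1$, the function $v-\sum_j\log|z-rp_j|^2$ solves \eqref{eq} with curvature
$$e^{-v}\Big(\Lambda v+1-N+\sum_jP_{rp_j}\Big)\prod_j|z-rp_j|^2.$$
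As $r\to1$, these curvatures converge in $C^\infty$ to a function with positive maximum, and the solutions blow up exactly at $p_1,\dots,p_N$. So the uniqueness of the blow-up point in \cite{jlmr} fails without the bound on the length.
\end{remark}

\begin{thebibliography}{99}

\bibitem{an} M.~T. Anderson. The Nirenberg problem of prescribed Gauss curvature on $S^2$. arXiv:1707.02938.

\bibitem{bcfp} L.~Battaglia, M.~Cozzi, A.~J. Fern\'andez, and A.~Pistoia. Nonuniqueness for the nonlocal Liouville equation in $\R$ and applications. {\em SIAM J. Math. Anal.}, 55(5):4816--4842, 2023.

\bibitem{bmp} L.~Battaglia, M.~Medina, and A.~Pistoia. A blow-up phenomenon for a non-local Liouville-type equation. arXiv:2011.01883.

\bibitem{bmp0} L.~Battaglia, M.~Medina, and A.~Pistoia. Large conformal metrics with prescribed Gaussian and geodesic curvatures. {\em Calc. Var. Partial Differential Equations}, 60(1):Paper No. 39, 2021.

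\bibitem{bkp} M.~Bauer, B.~Kolev, and S.~C. Preston. Geometric investigations of a vorticity model equation. {\em J. Differential Equations}, 260:478--516, 2016.

\bibitem{bgs} F.~Borer, L.~Galimberti, and M.~Struwe. ``Large'' conformal metrics of prescribed Gauss curvature on surfaces of higher genus. {\em Comment. Math. Helv.}, 90:407--428, 2015.

\bibitem{bm} H.~Brezis and F.~Merle. Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions. {\em Comm. Partial Differential Equations}, 16:1223--1253, 1991.

\bibitem{ccs} R.~Caju, T.~Cruz, and A.~Silva Santos. Blow-up analysis of large conformal metrics with prescribed Gaussian and geodesic curvatures. arXiv:2402.02467.

\bibitem{cl} K.~C. Chang and J.~Q. Liu. A prescribing geodesic curvature problem. {\em Math. Z.}, 223(2):343--365, 1996.

\bibitem{cgy} S.-Y.~A. Chang, M.~J. Gursky, and P.~C. Yang. The scalar curvature equation on 2- and 3-spheres. {\em Calc. Var. Partial Differential Equations}, 1:205--229, 1993.

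\bibitem{dmr} F.~Da~Lio, L.~Martinazzi, and T.~Rivi\`ere. Blow-up analysis of a nonlocal Liouville-type equation. {\em Anal. PDE}, 8(7):1757--1805, 2015.

\bibitem{dpr} M.~del Pino and C.~Rom\'an. Large conformal metrics with prescribed sign-changing Gauss curvature. arXiv:1407.1912.

\bibitem{dhp} J.~Dou, Y.~Hu, and K.~Peng. Classification of solutions to the Liouville equation with a nonlinear Robin boundary condition on the unit disk. arXiv:2609.12847.

\bibitem{du} P.~L. Duren. {\em Theory of $H^p$ Spaces}. Academic Press, 1970.

\bibitem{gl} Y.-X. Guo and J.-Q. Liu. Blow-up analysis for solutions of the Laplacian equation with exponential Neumann boundary condition in dimension two. {\em Commun. Contemp. Math.}, 8(6):737--761, 2006.

\bibitem{jlmr} A.~Jevnikar, R.~L\'opez-Soriano, M.~Medina, and D.~Ruiz. Blow-up analysis of conformal metrics of the disk with prescribed Gaussian and geodesic curvatures. {\em Anal. PDE}, 15, 2022. arXiv:2004.14680.

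\bibitem{kw} J.~L. Kazdan and F.~W. Warner. Curvature functions for compact 2-manifolds. {\em Ann. of Math.}, 99:14--47, 1974.

\bibitem{lrr} R.~L\'opez-Soriano, F.~J. Reyes-S\'anchez, and D.~Ruiz. Conformal metrics on the disk with prescribed negative Gaussian curvature and boundary geodesic curvature. arXiv:2602.15471.

\bibitem{r} D.~Ruiz. Conformal metrics of the disk with prescribed Gaussian and geodesic curvatures. {\em Math. Ann.}, 2024.

\bibitem{s} M.~Struwe. The prescribed curvature flow on the disc. {\em Ars Inven. Anal.}, 2024.

\bibitem{zy} A.~Zygmund. {\em Trigonometric Series}, Vol.~I. Cambridge University Press, 2nd edition, 1959.

\end{thebibliography}
\end{document}
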